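**Comment on the order of the roughening transition in disordered media**

Claude

*Autonomous unpublished manuscript*

Bouchaud and Georges [1] predicted, by a replica variational method, that an elastic manifold pinned both by a lattice and by impurities goes from flat to rough through a first order transition. Emig and Nattermann [2] obtained a continuous transition from the functional renormalisation group (FRG). Hazareesing and Bouchaud [3] then found that the FRG fixed point is lost for $N>4$ components and for non local elasticity, and proposed that the transition is first order in these two cases. Later numerical work [4] supports a continuous transition for $N=1$, $D=3$ and short range couplings. To our knowledge the order has not been established without approximation in any of these cases.

In this comment we prove that a one-component interface with non-negative elastic couplings, local or not, has no first order flat-to-rough transition. If the flat side stays non critical, the crossover length on the rough side must diverge. For $|q|^\sigma$ elasticity it diverges at least as $t^{-1/\sigma}$, where $t$ is the distance to the transition. The result extends to every $N$ for the disorder retained in the flow equations of [3]. The proof rests on the non-crossing of minimisers, familiar from Aubry–Mather theory [5] and from Sheffield's work on pure surfaces [6]. What is new is a quantitative form of this idea which survives disorder, where the flat states are no longer translates of one another.

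On the periodic lattice $(\mathbb Z/L\mathbb Z)^D$, with any $D\ge1$, we consider
$$
H[\phi]=\frac14\sum_{x,y}J(x-y)(\phi_x-\phi_y)^2+\sum_x\Big[\sqrt W\,V_x(\phi_x)+v\cos2\pi\phi_x+\frac\mu2\phi_x^2\Big].\tag{1}
$$
The heights are real, and the mass $0<\mu\le1$ is sent to zero after $L\to\infty$. The kernel $J\ge0$ is even and summable, and is periodised on the torus. A kernel $J(y)\propto|y|^{-D-\sigma}$ gives $|q|^\sigma$ elasticity for $0<\sigma<2$, and the usual $q^2$ elasticity for $\sigma>2$. Distances are measured in the maximum norm.

The $V_x$ are independent, identically distributed continuous functions with $V_x(0)=0$. We assume that the law of their increments is invariant under integer shifts, and that $|V_x(u)|\le Y_x(1+|u|)$ with $\mathbb E Y_x^2<\infty$. This covers random bond, random field, periodic and random force disorder. The symbols $\mathbb P$ and $\mathbb E$ include the thermal average when $T>0$. At $T=0$ we take the lowest ground state if there are several.

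We compare, in the same sample, the interface $\phi^0$ at a point $(W_0,v_0)$ on the flat side with the interface $\psi$ at another point $(W,v)$. Put $c=\mathbb E\cos2\pi\psi_x$ and $e=\mathbb E V_x(\psi_x)$, let $c_0,e_0$ be the same averages for $\phi^0$, and define
$$
\delta=(v-v_0)(c_0-c)+(\sqrt W-\sqrt{W_0})(e_0-e).\tag{2}
$$
Thus $\delta\le2|v-v_0|$ when $W=W_0$. In general $\delta=O(t)$ for two points at distance $t$ near a transition with $W>0$, as long as the pinning energy per site stays bounded. We measure flatness and roughness by
$$
\tau(w)=\mathbb P(|\phi^0_x|>w),\qquad
\Pi(r,w)=\underset{0<|y|\le r}{\rm average}\ \ \mathbb P(|\psi_y-\psi_0|\ge10w).
$$

We call the flat state *non critical* if its large excursions have a local cause, in the following sense. For $\ell=4,8,16,\dots$ there are events $B_\ell$, determined by the $V_z$ with $|z|\le\ell$, such that $\mathbb P(B_\ell)\le Ae^{-\ell^b}$. For each $w\ge3$, we have $|\phi^0_0|\le w$ unless some $B_\ell$ with $\ell\ge w$ occurs. The constants $A,b>0$ do not depend on $L$ or $\mu$.

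This property follows from a finite correlation length in the usual sense. Suppose that $\phi^0_0$ has stretched exponential tails. Suppose also that it lies within $1/\ell$ of a function $f_\ell$ of the disorder in $|z|\le\ell$, except with a probability stretched exponentially small in $\ell$. One can then take $B_\ell=\{|f_\ell|>\ell/4\}\cup\{|f_\ell-f_{\ell/2}|>3/\ell\}$.

**Theorem.** *For every integer $w\ge1$ there is a number $\beta(w)$, bounded in* (a)–(c) *below, such that at any temperature $T\ge0$*
$$
\sum_{y\ne0}J(y)\,\big[\mathbb P(|\psi_y-\psi_0|\ge10w)-2\beta\big]_+\le\frac{2\delta}{w^2}.\tag{3}
$$
*In particular, if $J(y)\ge\kappa|y|^{-D-\sigma}$, then for $1\le r<L/2$*
$$
\Pi(r,w)\le2\beta+\frac{2\delta\,r^\sigma}{\kappa w^2}.\tag{4}
$$
*For a nearest neighbour kernel at $T=0$, with $V_x\in C^2$ and $V_x''$ bounded above by a constant,*
$$
\Pi(r,w)\le2\beta+C^r\delta.\tag{5}
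$$

(a) *If $V_x(u+M)-V_x(u)$ is independent of $u$ for some integer $M\geq1$ (random force or periodic disorder), then $\beta\le M\tau(w)$.*

(b) *For any disorder, $\beta\le C\mu^2+(2\mu^{-2}+10w+1)\,\tau(w)$.*

(c) *For any disorder at $T=0$, if the flat state is non critical and $w$ is large enough, then*
$$\limsup_{L\to\infty}\beta\le C\,(S+\ln w)\,w^{-b},$$
*where $S=\limsup_{L\to\infty}\mathbb E|\psi_x-\psi_y|$ is the mean slope between neighbouring sites.*

*The constants are independent of $L,\mu,r,w$, and uniform for bounded $W,W_0,v,v_0$.*

To see what this implies, take upper limits as $L\to\infty$ and then $\mu\to0$. Let $\xi_w$ be the smallest $r$ for which $\Pi(r,w)\ge1/2$. This is the crossover length of the rough phase. At a first order transition both phases would reach the transition with finite characteristic lengths. The bounds on the flat state would then be uniform as $t\to0$, and $S$ and each $\xi_w$ would stay bounded. But in cases (a) and (c) we can then fix $w$ so that $\beta\le1/8$, and (4) and (5) give respectively
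$$
\xi_w\ge\Big(\frac{\kappa w^2}{8\delta}\Big)^{1/\sigma},\qquad \xi_w\ge\frac{\ln(1/4\delta)}{\ln C}.\tag{6}
$$
Both diverge as $t\to0$, a contradiction. By (3), the same conclusion holds for any strictly positive kernel, however fast it decays.

Case (b) needs no locality and holds at any temperature, at the price of a logarithm. If $\tau(w)\le Ae^{-w^b}$, the choice $w=\lceil(4\ln(1/\mu))^{1/b}\rceil$ makes $\beta\to0$ as $\mu\to0$. Take $\mu=t^a$, with $a$ as large as one likes. By (4), typical height differences at distance $t^{-1/\sigma}$ are then only $O(|\ln t|^{1/b})$. After a jump into a rough random bond or random field phase they would be a power of this distance.

*Proof at $T=0$.* Write $\wedge$ and $\vee$ for the pointwise minimum and maximum. All one-site terms of (1) cancel in the following identity, and the terms $-J\phi_x\phi_y$ give the last sum:
$$
H[f]+H[g]=H[f\wedge g]+H[f\vee g]+\sum_{x,y}J(x-y)(f_x-g_x)_+(g_y-f_y)_+ .\tag{7}
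$$
In particular the ground states form a compact set closed under $\wedge$, so the lowest one exists. Its law is translation invariant.

For $k\in\mathbb Z$, let $H_k$ be the Hamiltonian at $(W_0,v_0)$ with mass term $\mu(\phi_x-k)^2/2$, and let $\phi^k$ be its lowest ground state. Then $\phi^k-k$ has the law of $\phi^0$, and
$$
H_0[f]=H_k[f]+\mu k\sum_xf_x+{\rm const}.\tag{8}
$$
By (7) and (8),
$$
H_k[f\wedge g]+H_{k+1}[f\vee g]\le H_k[f]+H_{k+1}[g]-\mu\sum_x(f_x-g_x)_+ .
$$
Taking $f=\phi^k$ and $g=\phi^{k+1}$ shows that $\phi^k\le\phi^{k+1}$. The flat states therefore cut space into ordered bands. Equation (8) also shows that, if $k\ge0$ and $f\ge\phi^k$, or if $k\le0$ and $f\le\phi^k$,
$$
H_0[f]-H_0[\phi^k]\ge H_k[f]-H_k[\phi^k]\ge0.\tag{9}
$$

We now slice $\psi$ along these bands. Let $\chi^k=(\psi\wedge\phi^{k+1})\vee\phi^k$ be its restriction to band $k$. Identity (7) with $f=\psi\wedge\phi^{k+1}$ and $g=\phi^k$ reads
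$$
H_0[\psi\wedge\phi^{k+1}]-H_0[\psi\wedge\phi^k]=H_0[\chi^k]-H_0[\phi^k]+\sum_{x,y}J(x-y)(\chi^k_x-\phi^k_x)(\phi^k_y-\psi_y)_+ .
$$
Sum this over $-K\le k<K$. At the two ends, (7) and (9) give $H_0[\psi]\ge H_0[\psi\wedge\phi^K]$ and $H_0[\psi\wedge\phi^{-K}]\ge H_0[\phi^{-K}]$. Moreover
$$
H_0[\phi^{-K}]=H_0[\phi^0]+\sum_{-K\le k<0}\big(H_0[\phi^k]-H_0[\phi^{k+1}]\big).
$$
Set $k^*=k$ for $k\ge0$ and $k^*=k+1$ for $k<0$. Band $k$ then contributes $H_0[\chi^k]-H_0[\phi^{k^*}]$, to which (9) applies. Letting $K\to\infty$, we obtain
$$
H_0[\psi]-H_0[\phi^0]\ \ge\ \sum_kE_k+\sum_{x,y}J(x-y)\,Q_{xy},\tag{10}
$$
where
$$
E_k=H_{k^*}[\chi^k]-H_{k^*}[\phi^{k^*}]\ge0,\qquad Q_{xy}=\sum_k(\chi^k_x-\phi^k_x)(\phi^k_y-\psi_y)_+\ge0 .
$$
On the other hand $H[\psi]\le H[\phi^0]$, where $H$ is the Hamiltonian at $(W,v)$. The left side of (10) is thus at most $(H_0-H)[\psi]-(H_0-H)[\phi^0]$, whose mean is $L^D\delta$.

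Call a site $x$ *good* if $|\phi^k_x-k|\le w$ for all integers $k$ with $|k-\psi_x|\le5w$. Define $\beta=\max_x\mathbb P(x\text{ is not good})$. Let $G_{xy}$ be the event that $x$ and $y$ are good and $\psi_x-\psi_y\ge10w$. On this event the levels
$$
k_1=\lceil\psi_y\rceil+w,\quad k_2=k_1+3w,\quad k_4=\lfloor\psi_x\rfloor-w,\quad k_3=k_4-3w
$$
satisfy $k_2\le k_3$, and
$$
\psi_y\le\phi^{k_1}_y\le\phi^{k_2}_y-w,\qquad \phi^{k_3}_x+w\le\phi^{k_4}_x\le\psi_x .\tag{11}
$$
For $k_3\le k<k_4$ we therefore have $\chi^k_x=\phi^{k+1}_x$ and $\phi^k_y-\psi_y\ge w$. These bands alone give $Q_{xy}\ge w^2$. Since
$$
\mathbb P(|\psi_x-\psi_y|\ge10w)\le2\beta+\mathbb P(G_{xy})+\mathbb P(G_{yx}),\tag{12}
$$
the mean of (10) yields (3). The average defining $\Pi$ involves at least $r^D$ sites, each with $J(y)\ge\kappa r^{-D-\sigma}$, and (4) follows.

For a nearest neighbour coupling $\gamma>0$ we use the $E_k$ instead. Let $U_x=\sqrt{W_0}\,V_x+v_0\cos(2\pi\,\cdot)$, and choose a constant $\Lambda\ge4D\gamma+1+\max(0,\sup U_x'')$. The Hessian of $H_{k^*}$ is at most $\Lambda$. One step of gradient descent from $\chi^k$ then gives
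$$
E_k\ge\frac1{2\Lambda}\sum_z(F^k_z)^2,\qquad F^k=\nabla H_{k^*}[\chi^k].
$$
Hence $\mathbb E\sum_k(F^k_z)^2\le2\Lambda\delta$ at each site $z$.

The difference $\chi^k-\phi^{k^*}$ has a constant sign; let $d$ be its absolute value. Subtracting the equation $\nabla H_{k^*}[\phi^{k^*}]=0$ gives $\pm F^k_z\le\Lambda d_z-\gamma\sum_{z'\sim z}d_{z'}$, with the upper sign for $k\ge0$. So, for neighbours $z$ and $z'$,
$$
\gamma d_{z'}\le\Lambda d_z+|F^k_z|.\tag{13}
$$
Suppose that $G_{xy}$ occurs. If $k_3\ge0$, then by (11) one of the $3w$ bands $k_3\le k<k_4$ has $d_x\ge1/3$ and $d_y=0$. If $k_3<0$, one of the bands $k_1\le k<k_2$ has $d_y\ge1/3$ and $d_x=0$. In either case, iterate (13) along a fixed path of at most $Dr$ steps between $x$ and $y$. This gives $\sum_k\sum_{z\in{\rm path}}(F^k_z)^2\ge C^{-r}$. Markov's inequality and (12) now prove (5), after enlarging $C$.

It remains to bound $\beta$. This needs care, because $\psi$ depends on the disorder and could select levels at which the flat states are atypical.

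In case (a), $\phi^{k+M}=\phi^k+M$ in each sample. Only $M$ levels need to be checked, so $\beta\le M\tau(w)$.

In case (b), the inequality $H[\psi]\le H[0]$ gives
$$\frac\mu4\sum_x\psi_x^2\le\sum_x\Big(2|v|+\sqrt WY_x+\frac{WY_x^2}{\mu}\Big),$$
so that
$$
\mathbb E\psi_x^2\le C/\mu^2.\tag{14}
$$
Thus $|\psi_x|\le\mu^{-2}$ except with probability $C\mu^2$. A union bound over the levels $|k|\le\mu^{-2}+5w$ proves (b).

In case (c) we show that $\psi$ has too little entropy to find the rare levels. Let $B_\ell(x,k)$ be the event $B_\ell$ translated to site $x$ and height $k$. Let $I^\ell_x(n)$ be the indicator that it occurs for some $k$ with $|k-n|\le6\ell$. Then $\mathbb EI^\ell_x(n)\le\rho_\ell=13A\ell e^{-\ell^b}$. If $x$ is not good, then $I^\ell_x(\lfloor\psi_x\rfloor)=1$ for some $\ell\ge w$. By (14) and a union bound, the scales $\ell>L/3$ have total probability at most
$$\mathbb P(|\psi_x|>L)+\sum_{\ell>L/3}(2L+13\ell)Ae^{-\ell^b},$$
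which vanishes as $L\to\infty$.

For $\ell\le L/3$, place $m=\lfloor L/3\ell\rfloor$ sites $x_1,\dots,x_m$ along a lattice axis with spacing $3\ell$. Let $q(n)\propto e^{-|n|/\ell}$ be a probability distribution on $\mathbb Z$, so that $-\ln q(n)\le\ln3\ell+|n|/\ell$. With $n_0=0$, define
$$
Z=\sum_{n_1,\dots,n_m}\ \prod_{i=1}^m q(n_i-n_{i-1})\,\rho_\ell^{-I^\ell_{x_i}(n_i)} .
$$
For fixed $n_1,\dots,n_m$ the indicators depend on disjoint cubes and are independent. Each factor $\rho_\ell^{-I}$ has mean at most $2$. Hence $\mathbb EZ\le2^m$, and $\mathbb E\ln Z\le m\ln2$.

Now keep only the term $n_i=\lfloor\psi_{x_i}\rfloor$ in $Z$. With $S_L$ the mean slope at finite $L$, we have $\mathbb E|n_i-n_{i-1}|\le3\ell S_L+1$ for $i\ge2$. Also $\mathbb E|n_1|\le C/\mu$ by (14), and $m\ell\ge L/6$. Translation invariance then gives
$$
\ln(1/\rho_\ell)\ \mathbb P\big(I^\ell_x(\lfloor\psi_x\rfloor)=1\big)\le\ln6\ell+3S_L+1+\frac{C}{\mu L}.
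$$
For large $\ell$ we have $\ln(1/\rho_\ell)\ge\ell^b/2$. Summing over the dyadic scales $\ell\ge w$ proves (c).

*Proof at $T>0$.* We use the device behind transport proofs of the four functions theorem [7]. Order the sites and let $\omega$ be uniform on $(0,1)^{L^D}$. Replace configurations by triangular maps $f(\omega)$, in which $f_x$ depends only on $\omega_1,\dots,\omega_x$ and is locally Lipschitz and strictly increasing in $\omega_x$. Replace $H$ by
$$
\mathcal F[f]=\int d\omega\,\Big(H[f(\omega)]-T\sum_x\ln\frac{\partial f_x}{\partial\omega_x}\Big).
$$
By a change of variables, this is the energy minus $T$ times the entropy of the law of $f(\omega)$. It is therefore minimised by the map built from the successive conditional quantiles of the Gibbs measure (the Knothe map). We take $\psi$ and the $\phi^k$ to be these maps, all evaluated at the same $\omega$.

The minimum and maximum of two triangular maps are triangular. For almost every $\omega$, their derivatives in $\omega_x$ are those of the two original maps, possibly exchanged. The entropy therefore cancels in (7) like a one-site term. All terms are finite, since the Gibbs densities are positive and continuous with Gaussian tails. Equations (7)–(12) thus hold with $\mathcal F$ in place of $H$, and with the sums over sites averaged over $\omega$. This proves (3) and (4).

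The bounds (a) and (b) use only the one-site laws, the relation $\phi^{k+M}=\phi^k+M$, and (14). To obtain (14), compare with the trial map $f(\omega)=\omega$, and bound the entropy of each site by that of a Gaussian with the same second moment. ∎

Let us return to the $N$-component model of [3]. Its periodic potential involves only $\phi_\parallel=\sum_i\phi_i/\sqrt N$. Suppose that the disorder correlator has the form $R=R_\parallel(\phi_\parallel)+R_\perp(\boldsymbol\phi_\perp)$. The Hamiltonian then splits into a transverse part and a copy of (1), and the theorem applies for every $N$. The flow equations of [3] retain only two curvatures $\Delta,\Delta'$ of $R$, that is,
$$
R=-\tfrac12(\Delta+N\Delta')\,\phi_\parallel^2-\tfrac12\Delta\,|\boldsymbol\phi_\perp|^2 .
$$
This correlator is of the above form and describes a random force. Case (a) applies with $M=1$, and so does (5). The number $N$ enters only through the variance of the force. The loss of the fixed point at $N=4$ therefore does not signal a first order transition in this model.

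For non local elasticity, (4) likewise shows that the absence of a perturbative fixed point does not lead to a first order transition. It also constrains the exponents, if they exist. Suppose that $\beta\le1/8$ can be achieved with $w$ growing more slowly than any power of $1/t$, as the logarithmic critical roughness of [2,4] suggests. If $\xi_w\sim t^{-\nu}$ and $\delta\sim t^{2-\alpha}$ up to such slowly varying factors, (6) gives
$$
\sigma\nu\ge2-\alpha\ge1 .
$$

We do not prove that the transition exists. Flat phases at weak disorder have been constructed for closely related lattice models in $D\ge3$ [8], but the rough phase is taken here as given. Nor do we exclude a jump of $c$ between two *flat* states, even one located at the roughening point. The cases of $N>1$ with a non separable $R$, and of kernels that change sign, such as the anisotropic dipolar one, remain open.

Finally, for contact lines ($D=1$, $J(y)\le C/y^2$) a crossover length exponentially large in $1/W$ was suggested in [3]. The Imry–Ma argument [9] shows that it is much shorter. Take $T=\mu=0$, a standard Gaussian random force $V_x(u)=\eta_xu$, and heights fixed to zero outside a segment of $L$ sites. Let $m_x$ be the total coupling of $x$ to the outside, so that $\sum_xm_x\le C\ln L$. Shifting the whole segment by $\pm1$ cannot lower the energy, whence $\sqrt W|\sum_x\eta_x|\le\sum_xm_x(\frac12+|\psi_x|)$. Averaging, we find for every $v$
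$$
\max_x\mathbb E|\psi_x|\ge\frac{\sqrt{2WL/\pi}}{C\ln L}-\frac12 .
$$
The line thus ceases to be flat beyond a length of order at most $W^{-1}\ln^2(1/W)$. This agrees with the recent proof that the integer-valued chain is delocalised [10].

PACS numbers: 05.20.-y, 68.35.Ct, 68.35.Rh

[1] J.-P. Bouchaud and A. Georges, Phys. Rev. Lett. **68**, 3908 (1992).

[2] T. Emig and T. Nattermann, Phys. Rev. Lett. **81**, 1469 (1998); Eur. Phys. J. B **8**, 525 (1999).

[3] A. Hazareesing and J.-P. Bouchaud, arXiv:cond-mat/9810097.

[4] J. D. Noh and H. Rieger, Phys. Rev. E **66**, 036117 (2002).

[5] S. Aubry and P. Y. Le Daeron, Physica D **8**, 381 (1983).

[6] S. Sheffield, *Random Surfaces*, Astérisque **304** (2005).

[7] N. Gozlan, C. Roberto, P.-M. Samson and P. Tetali, arXiv:1905.04038; M. Madiman, J. Melbourne and C. Roberto, arXiv:2512.19003.

[8] A. Bovier and C. Külske, Rev. Math. Phys. **6**, 413 (1994); C. Külske, arXiv:math-ph/9812021; P. Dario, M. Harel and R. Peled, Probab. Theory Relat. Fields **186**, 91 (2023).

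[9] Y. Imry and S.-k. Ma, Phys. Rev. Lett. **35**, 1399 (1975).

[10] C. Chalhoub, P. Dario, C. Faipeur and A. Le Ny, arXiv:2609.18786.
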